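# How far interactions can extend the lifetime of entanglement in a self-rephasing 1-D Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inhomogeneous magnetic field destroys the spin entanglement of a trapped thermal gas. Simulations of ten bosons have shown that contact interactions can prolong spin squeezing by 75%. We treat the same Hamiltonian analytically, for weak fields and with the full spatial dynamics, and show that the gain is unbounded. For a hot gas of $N$ atoms, strong attraction multiplies the squeezing lifetime by $\sqrt N$, and no completely self-rephasing gas in a harmonic trap does better. With weak repulsion, self-rephasing alone gives no gain, while a tuned spin dependence of the coupling gives a factor of at least 2.6. With strong repulsion and an arbitrarily weak deformation of the trap, the factor is at least 7.7, and in a degenerate gas it grows at least as $N^{1/6}$. Cat states are protected as well.

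---

Squeezed and Schrödinger cat states let an atomic interferometer beat the standard quantum limit [1,2], but only while their correlations survive. In a trap, atoms on different orbits sample different magnetic fields, and their spins drift apart. Exchange collisions can lock the spins together. This effect, spin self-rephasing, is known to give very long Ramsey coherence times [3].

Szymański and Pawłowski [4] asked whether it also protects entanglement. They simulated a one-dimensional gas *ab initio* and found that the squeezing lifetime can be multiplied by about 1.6 for five atoms and 1.75 for ten. They saw no protection of cat states. We know of no larger gain for this model with the spatial dynamics retained, and of no upper limit.

Several ingredients of our analysis have appeared before. That an interaction gap makes inhomogeneous dephasing collective was shown for spin models in Ref. [5]. References [6] treat the contrast of a self-rephasing gas, and Ref. [7] observed long-lived squeezing of the population difference under exchange collisions. Balancing collisional against trap shifts is an established technique in clocks [8]. Thermal fluctuations are known to limit phase coherence and entanglement in condensates [9]. Freezing the motional modes is known to be unreliable in a harmonic trap [4,10], and we do not assume it.

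Here we determine how large the gain can be. The table gives the lifetime divided by that of the ideal gas with the same $N$, temperature $T$, field and initial spin state, for weak fields and large $N$. The parameters $g$ and $c$ are the mean coupling and its spin dependence.

| Gas | Couplings | Squeezed state | Cat state |
|---|---|---|---|
| hot | weak repulsion, $c=0$ | $1$ | |
| hot | weak repulsion, tuned $c$ | $\ge 2.6$ | |
| hot | strong repulsion, tuned $c$ | $\ge 7.7$ † | |
| $T\simeq N^{2/3}$ | strong repulsion, tuned $c$ | $\gtrsim N^{1/6}$ † | $\gtrsim N^{1/3}$ |
| hot | strong attraction, $c=0$ | $\sqrt N$ | $\sqrt{3N/\ln4}$ |

The entries marked † use an arbitrarily weak spin-independent deformation of the trap. All others hold in the exactly harmonic trap. The fourth row is proved for an infinite sequence of $N$, and the last row saturates upper bounds derived below.

Section I defines the model, and Sec. II gives the ideal-gas lifetimes. Section III treats the interacting gas, and Sec. IV discusses the scope of the results. The longer proofs are in the Appendices.

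## I. Model and weak-field limit

We use oscillator units with $k_B=1$. As in Ref. [4], the field is quadratic in position, and the couplings are $g_{\downarrow\downarrow}=g-c$, $g_{\uparrow\downarrow}=g$, $g_{\uparrow\uparrow}=g+c$. Let $b>0$ be the field curvature, $\gamma=c/b$, and $\sigma_i=\pm1$ the Pauli $z$ operator of atom $i$. Then $H=H_0+bW$, with

$$H_0=\tfrac12\sum_i(p_i^2+x_i^2)+gD,\qquad D=\sum_{i<j}\delta(x_i-x_j),$$

$$W=\sum_i x_i^2\sigma_i+\frac\gamma2\sum_{i<j}\delta(x_i-x_j)(\sigma_i+\sigma_j).\tag{1}$$

The initial state is $\rho_T\otimes|\psi\rangle\langle\psi|$. Here $\rho_T$ is the Gibbs state of $H_0$ on symmetric wave functions, which is the $b\to0$ limit of the thermal state of the polarized gas. The spin state $\psi$ is symmetric, and $S_z=\frac12\sum_i\sigma_i$. We consider two kinds of $\psi$.

*Squeezed states.* We take $\psi$ invariant under a rotation by $\pi$ about $x$, with

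$$\eta=2\langle S_x\rangle/N>0,\qquad \xi_0^2=N\langle S_y^2\rangle/\langle S_x\rangle^2<1 .$$

As $N\to\infty$ we let $\xi_0$ tend to a constant below one and $\eta\to1$. The counter-twisted states of Ref. [4], with twisting angle proportional to $1/N$, are of this kind. At later times $\xi^2=N\,\mathrm{Var}(S_\perp)/|\langle\vec S\rangle|^2$, with $S_\perp$ the equatorial component orthogonal to the mean spin. The lifetime ends when $\xi^2$ first exceeds 1.

*Cat states.* For $(|{\uparrow\cdots\uparrow}\rangle+|{\downarrow\cdots\downarrow}\rangle)/\sqrt2$, the lifetime ends when the coherence between the two branches falls below half its initial value.

We use the time $\tau=bt$ and let $b\to0$ at fixed $\gamma$. The operator $H_0$ has discrete spectrum, and $W$ is form-bounded relative to it. By analytic perturbation theory [11], a level $E$ with projector $P_E$ splits into levels $E+bw+O(b^2)$, where $w$ runs over the eigenvalues of $P_EWP_E$. The eigenvectors are continuous in $b$. Finitely many levels carry all but an arbitrarily small part of $\rho_T$, and $H_0$ does not act on the spins. Hence the spin state converges, uniformly for bounded $\tau$, to the one produced by

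$$e^{-i\tau\overline W},\qquad \overline W=\sum_EP_EWP_E.\tag{2}$$

All lifetimes below refer to this limit. "Hot" means that we then take $T\to\infty$, and $N\to\infty$ last. We write $u=2\tau T$. The symbols $\lesssim$ and $\gtrsim$ hide constants independent of $N$ and $T$.

## II. Noninteracting case: reference lifetimes

Let $n_i$ be the oscillator number of atom $i$ and $K=\sum_in_i$. For $g=c=0$, Eq. (2) rotates spin $i$ by the angle $2\tau(n_i+\frac12)$.

*Hot gas.* As $T\to\infty$, the ratios $n_i/T$ become independent exponential variables. Each transverse spin then shrinks by $v=(1+u^2)^{-1/2}$. Therefore $|\langle\vec S\rangle|=v\langle S_x\rangle$ and $\langle S_\perp^2\rangle=N/4+v^2(\langle S_y^2\rangle-N/4)$, which gives $\xi^2=\xi_0^2+u^2/\eta^2$. The cat coherence is $v^N$. For large $N$,

$$\tau^0_{\rm sq}\simeq\frac{\sqrt{1-\xi_0^2}}{2T},\qquad \tau^0_{\rm cat}\simeq\frac1{2T}\sqrt{\frac{\ln4}{N}}.\tag{3}$$

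*Degenerate gas.* Let $T\simeq N^{2/3}$. The occupations $N_k$ with $k\ge1$ are independent geometric variables with means $\bar N_k=(e^{k/T}-1)^{-1}$, conditioned on $\sum_{k\ge1}N_k\le N$. The condition has probability $\prod_{k>N}(1-e^{-k/T})\ge1-Te^{-N/T}$, so it changes first and second moments by $o(1)$.

For given $n_i$, the mean transverse spin is proportional to $Z=N+\sum_{k\ge1}N_k(e^{2ik\tau}-1)$. Its mean direction is $\varphi=\arg\mathbb EZ=O(T\ln T/N)$. The law of total variance and $|\mathbb EZ|\le N$ give

$$\xi^2\ge\frac1N\sum_{k\ge1}\bar N_k(\bar N_k+1)\,[\sin(2k\tau-\varphi)+\sin\varphi]^2-o(1).$$

Take $\tau=AN/T^2$ with $A$ fixed. About $1/(2\tau)$ terms have $1\le2k\tau\le2$, and each is $\gtrsim T^2\tau^2$. Thus $\xi^2\gtrsim A$, which exceeds 1 for a large enough absolute constant $A$.

The cat coherence is $|\langle e^{2i\tau K}\rangle|$. From the partition function $\prod_{k=1}^N(1-e^{-k/T})^{-1}$, it equals

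$$\prod_{k=1}^N\Big[1+\frac{\sin^2k\tau}{\sinh^2(k/2T)}\Big]^{-1/2}.$$

For $\tau\le1/T$, each bracket with $k\le T$ is at least $1+2\tau^2T^2$. Together these estimates give

$$\tau^0_{\rm sq}\lesssim N/T^2,\qquad \tau^0_{\rm cat}\lesssim T^{-3/2}.\tag{4}$$

## III. Interacting case: the noise left by self-rephasing

We call self-rephasing *complete* if the evolution (2) keeps the total spin equal to $N/2$. This always holds for the cat state. It holds for every $\psi$ if $H_0$ is *nonresonant*, meaning that no level of spin $N/2$ coincides with a level of lower spin.

On the symmetric subspace, each $\sigma_i$ projects to $2S_z/N$. Under complete self-rephasing we may therefore replace $\overline W$ by

$$\frac{2S_z}{N}\,\Omega,\qquad \Omega=\sum_EP_E\Big(\sum_ix_i^2+\gamma D\Big)P_E.\tag{5}$$

The whole spin rotates rigidly by $\phi=2\tau\Omega/N$, where $\Omega$ is a random eigenvalue drawn with thermal weights.

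The cat coherence is then $|\mathbb Ee^{iN\phi}|$. For a squeezed state, write $\mathbb Ee^{i\phi}=\chi e^{i\varphi}$ with $\chi\ge0$, and let $r=\langle S_x^2\rangle/\langle S_x\rangle^2\in[1,\eta^{-2}]$. Averaging over rotations gives

$$\xi^2=\frac{\xi_0^2+(Nr-\xi_0^2)\,\mathbb E\sin^2(\phi-\varphi)}{\chi^2},\tag{6}$$

where

$$\tfrac12\big(1-|\mathbb Ee^{2i\phi}|\big)\le\mathbb E\sin^2(\phi-\varphi)\le2(1-\chi).\tag{7}$$

If $\mathrm{Var}\,\Omega\le\sigma^2$, then $1-\chi\le2\tau^2\sigma^2/N^2$ and the cat coherence is at least $1-2\tau^2\sigma^2$. Hence

$$\tau_{\rm sq}\ge(1-o(1))\frac{\sqrt{N(1-\xi_0^2)}}{2\sigma},\qquad \tau_{\rm cat}\ge\frac1{2\sigma}.\tag{8}$$

Protecting entanglement thus comes down to narrowing the thermal distribution of $\Omega$.

### A. The upper limit, and attractive atoms

In a harmonic trap the center of mass separates for any $g$ [12]. Put

$$X=N^{-1/2}\sum_ix_i,\qquad y_i=x_i-X/\sqrt N,\qquad Y=\sum_iy_i^2,$$

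so that $\sum_ix_i^2=X^2+Y$. Equation (5) becomes $\Omega=m+\frac12+\Omega_{\rm rel}$. The center-of-mass quantum number $m$ is geometric, independent of $\Omega_{\rm rel}$, and has standard deviation $\sigma_{\rm cm}=1/[2\sinh(1/2T)]$. It follows that

$$|\mathbb Ee^{is\Omega}|\le[1+4\sigma_{\rm cm}^2\sin^2(s/2)]^{-1/2}.\tag{9}$$

With $s=2\tau$, this bounds the cat coherence for all $g$ and $\gamma$. With $s=4\tau/N$, Eqs. (6) and (7) give

$$\xi^2\ge\xi_0^2+\frac{N-\xi_0^2}{2}\Big(1-\big[1+4\sigma_{\rm cm}^2\sin^2(2\tau/N)\big]^{-1/2}\Big).$$

So, for $T\ge1$ and any couplings with complete self-rephasing,

$$\tau_{\rm sq}\le(1+o(1))\frac{\sqrt{N(1-\xi_0^2)}}{2\sigma_{\rm cm}}.\tag{10}$$

Both bounds are sharp. Appendix A shows that for $c=0$ and $g\to-\infty$ the spin dynamics converges, uniformly in $b$, to that of a rigid cluster. For the cluster $\Omega=m+\frac12$, so Eq. (9) is an equality, and Eq. (8) with $\sigma=\sigma_{\rm cm}$ matches Eq. (10). Since $\sigma_{\rm cm}\simeq T$ in a hot gas, comparison with Eq. (3) gives the optimal gains

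$$\boxed{\ \frac{\tau_{\rm sq}}{\tau_{\rm sq}^0}\simeq\sqrt N,\qquad \frac{\tau_{\rm cat}}{\tau_{\rm cat}^0}\simeq\sqrt{\frac{3N}{\ln4}}\ }\tag{11}$$

Attraction works by freezing the internal motion. We next show that repulsion gives large gains while leaving that motion thermally excited.

### B. Repulsive atoms: the hot gas

The virial theorem in an eigenstate of $H_0$ reads $\langle\sum_ix_i^2\rangle=E-g\langle D\rangle/2$. Hence

$$\Omega=E+(\gamma-g/2)\langle D\rangle.\tag{12}$$

We choose $\gamma$ so that fluctuations of the second term cancel those of the first.

For *weak repulsion*, let $g$ vanish together with $b$, with $g/b=\pi T^{3/2}J$, and take $J\to\infty$ after $T\to\infty$. Appendix B proves that self-rephasing then becomes complete.

For *strong repulsion*, put $\gamma=\kappa g^2$ and let $g\to\infty$ after $b\to0$. The gas maps to free fermions, and its entropy tends to that of the ideal Bose gas. Define the fermionic contact operator by

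$$\langle\Psi|\mathcal C|\Psi\rangle=\sum_{i<j}\int\delta(x_i-x_j)\,|(\partial_i-\partial_j)\Psi|^2\,d^Nx,$$

and let $\overline{\mathcal C}$ be its part that commutes with $K$. Appendix C proves that Eq. (8) holds in this limit with

$$\sigma^2=\mathrm{Var}_{\rm F}\big(K+\kappa\,\overline{\mathcal C}\,\big),\tag{13}$$

evaluated for $N$ free fermions at temperature $T$. For squeezed states, that proof adds an arbitrarily weak potential to make $H_0$ nonresonant.

In both regimes the hot gas reduces to a problem in classical probability (Appendix B). Let $z_i$ be independent standard complex Gaussians, $e_i=|z_i|^2$ and $e_{ij}=|z_i-z_j|^2/2$. The fluctuations to be minimized are those of $TF$, where

$$F=\sum_ie_i+\frac{\beta}{N-1}\sum_{i<j}e_{ij}^{\,s}.\tag{14}$$

Here $s=-\frac12$ for weak and $s=\frac12$ for strong repulsion. The free parameter $\beta$ is proportional to $\gamma$.

*No spin dependence.* For weak repulsion with $c=0$, we have $\phi=(u/N)\sum_ie_i$. The contrast $\chi=(1+u^2/N^2)^{-N/2}$ survives about $\sqrt N$ times longer than in the ideal gas. Yet Eq. (6) gives $\xi^2\to\xi_0^2+u^2$, exactly the ideal-gas result. Self-rephasing alone does not prolong squeezing here.

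*Tuned spin dependence.* Let $h(e_1)=\mathbb E[e_{12}^s\,|\,z_1]$. For $s=\frac12$, Hoeffding's decomposition [13] gives

$$\mathrm{Var}F=N\,\mathrm{Var}(e+\beta h)+R,\qquad 0\le R\le\beta^2\,\mathbb Ee_{12}^{2s}.$$

For $s=-\frac12$, apply the same formula to $\min(e_{ij}^{-1/2},N^2)$, for which $R=O(\ln N)$. The discarded part changes $\phi$ by $O(N^{-2})$ on average, which is negligible in Eq. (7).

The Laguerre polynomials $L_k$ are orthonormal for an exponential variable $e$. They satisfy

$$\mathbb E[e^sL_k(e)]=\Gamma(1+s)\frac{(-s)_k}{k!},\qquad \mathbb E[L_k(e_{12})|z_1]=2^{-k}L_k(e_1),$$

where $(\cdot)_k$ is the rising factorial. So the coefficients of $h$ are proportional to $h_k=2^{-k}(-s)_k/k!$. Since $e=1-L_1$,

$$\min_\beta\mathrm{Var}(e+\beta h)=\frac{\sum_{k\ge2}h_k^2}{\sum_{k\ge1}h_k^2}.$$

By Eqs. (3) and (8), the gain is at least the inverse square root of this ratio. In both cases $h_1^2=1/16$. The remaining sums are

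$$\tfrac{9}{1024}+\tfrac{25}{16384}+\dots\approx0.01068\quad(s=-\tfrac12),\qquad \tfrac1{1024}+\tfrac1{16384}+\dots\approx0.001044\quad(s=\tfrac12).$$

Their terms fall by more than a factor of 4 at each step. The resulting lower bounds are approximately 2.62 and 7.80, so

$$\boxed{\ \tau_{\rm sq}/\tau_{\rm sq}^0\ge2.6\ \ \text{(weak)},\qquad \tau_{\rm sq}/\tau_{\rm sq}^0\ge7.7\ \ \text{(strong)}\ }\tag{15}$$

The optimal couplings are $c\approx6.1\,bT^{3/2}/N$ and $c\approx-3.5\,bg^2\sqrt T/N$, respectively.

### C. Repulsive atoms: the degenerate gas

In a degenerate Fermi sea, only levels near the Fermi energy fluctuate. Across that narrow window the collisional shift is almost linear in energy, so the cancellation improves.

Appendix D makes this precise. For every large integer $\mu$ and $T=\mu^{2/3}$, there are an atom number $N=\mu+O(\mu^{1/3})$ and a value $\kappa<0$ such that

$$\mathrm{Var}_{\rm F}\big(K+\kappa\,\overline{\mathcal C}\,\big)\lesssim T^2.\tag{16}$$

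Up to a constant, this is the variance of the center-of-mass mode alone. Equation (8) gives $\tau_{\rm sq}\gtrsim\sqrt N/T$ and $\tau_{\rm cat}\gtrsim1/T$. Dividing by Eq. (4),

$$\boxed{\ \tau_{\rm sq}/\tau_{\rm sq}^0\gtrsim N^{1/6},\qquad \tau_{\rm cat}/\tau_{\rm cat}^0\gtrsim N^{1/3}\ }\tag{17}$$

The gain is therefore unbounded with purely repulsive couplings, at the same temperature and entropy as the ideal gas.

## IV. Discussion and conclusions

Self-rephasing turns the dephasing of individual spins into one random rotation of the collective spin. This restores the contrast, but entangled states remain sensitive to the rotation. Their lifetime is set by thermal fluctuations of the collective frequency $\Omega$. Interactions can suppress these fluctuations down to those of the center of mass, and no further. The resulting limit of about $\sqrt N$ is consistent with the modest gains seen for five and ten atoms [4].

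This limit applies when only the spin is measured. On the line $c=gb/2$, Eq. (12) gives $\Omega=E$ exactly. Under complete self-rephasing, recording the total motional energy in each run then determines $\phi$. Undoing that rotation restores $\psi$ at every $\tau$.

Our results have three limitations.

1. They are limit statements. They imply the stated gains, up to arbitrarily small errors, at finite parameter values, but we give no convergence rates. We do not claim these gains at the particular parameters simulated in Ref. [4], and we neglect atom loss.
2. For squeezed states, the upper bound (10) assumes complete self-rephasing. It does not cover resonant couplings or fine tuning at finite field.
3. We have not proved that the exactly harmonic trap is nonresonant for generic $g$. This is why the two entries marked † need a deformation.

## Appendix A: Strong attraction

Write $H_0=H_{\rm cm}+H_{\rm rel}$ with $H_{\rm rel}=\mathsf h+Y/2$. Here $\mathsf h=\mathsf k+gD$, and $\mathsf k$ is the relative kinetic energy. We use the following result [14] for symmetric wave functions and $g<0$. The operator $\mathsf h$ has a simple, exponentially localized ground state $\Phi$ with energy $E_*=-g^2N(N^2-1)/24$. The rest of its spectrum starts at $E_*+\Delta$, with $\Delta=g^2N(N-1)/8$. By scaling, $y=\langle\Phi|Y|\Phi\rangle\propto g^{-2}$.

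*Excited states are empty.* The levels of $H_{\rm rel}$ obey $E_0\le E_*+y/2$ and $E_n\ge E_*+\Delta$ for $n\ge1$. With $\epsilon=3/(2N+5)$ we also have

$$H_{\rm rel}\ge\frac{E_*}{1-\epsilon}+\epsilon\mathsf k+\frac Y2=E_*-\frac\Delta2+\epsilon\mathsf k+\frac Y2.$$

Let $\varepsilon_n$ be the levels of the oscillator $\epsilon\mathsf k+Y/2$, which do not depend on $g$. Averaging the two lower bounds gives $E_n-E_*\ge\Delta/4+\varepsilon_n/2$ for $n\ge1$. The thermal weight of the excited states is therefore at most $e^{-(\Delta/4-y/2)/T}\sum_ne^{-\varepsilon_n/2T}$, which vanishes as $g\to-\infty$.

*The ground state is small.* Let $\psi_0$ be the ground state of $H_{\rm rel}$. The bound on $E_0$ gives $\langle Y\rangle\le y$ and $H_{\rm rel}-E_0\ge(Y-y)/2$. The identity

$$\langle Y\psi_0|H_{\rm rel}-E_0|Y\psi_0\rangle=\tfrac12\langle|\nabla Y|^2\rangle=2\langle Y\rangle$$

then yields $\langle Y^3\rangle\le y\langle Y^2\rangle+4y$. Combined with $\langle Y^2\rangle^2\le\langle Y\rangle\langle Y^3\rangle$, this gives $\langle Y^2\rangle\le y^2+2y$.

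*Dynamics.* For $c=0$ we have $H=H_{\rm cl}+H_{\rm rel}+bQ$, where

$$H_{\rm cl}=H_{\rm cm}+\frac{2bS_z}{N}X^2,\qquad |Q|\le2|X|\sqrt Y+Y.$$

For $b\le1/4$, conservation of $H_{\rm cl}$ bounds $\langle X^2\rangle$ by a constant $B^2$ depending only on $T$. By Duhamel's formula, dropping $Q$ changes the state built on $\psi_0$ by at most $\tau\big(2B\sqrt y+\sqrt{y^2+2y}\big)$ in thermally averaged norm. This vanishes as $g\to-\infty$, uniformly in $b$. Applying Eq. (2) to $H_{\rm cl}$ gives $\Omega=m+\frac12$.

## Appendix B: The high-temperature limit

Let $n_{ij}$ be the oscillator number of $(x_i-x_j)/\sqrt2$, and let $a_k=4^{-k}\binom{2k}k$. The part of a contact term that commutes with $K$ is diagonal in $n_{ij}$. The values of the Hermite functions and their derivatives at the origin give

$$\overline{\delta(x_i-x_j)}=f(n_{ij})\frac{1+P_{ij}}2,\qquad \overline{\mathcal C}=\sum_{i<j}4n_{ij}f(n_{ij}),\tag{B1}$$

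$$f(n)=\frac{a_{\lfloor n/2\rfloor}}{\sqrt{2\pi}}\simeq\frac1{\pi\sqrt n}.$$

The first formula holds for two-component bosons, where the spin swap $P_{ij}$ equals $(-1)^{n_{ij}}$. The second holds for spinless fermions.

*Bounded observables.* Any product of operators $e^{-n_i/T}$ and $e^{-n_{ij}/T}$ is the second quantization of an $N\times N$ contraction $M=1-A/T+O(T^{-2})$. Here $A$ is the sum of the projectors on the modes that appear. Its trace against $e^{-K/T}$ and a spatial permutation $\Pi$ is $1/\det(1-e^{-1/T}\Pi M)$.

For $\Pi=1$ this is asymptotic to $T^N/\det(1+A)$. For $\Pi\ne1$ it is $O(T^{N-1})$, because all singular values of $1-e^{-1/T}\Pi M$ are $\gtrsim1/T$ and at least one stays of order one. So for either statistics the thermal average tends to $1/\det(1+A)$. This is the classical average with $n_i/T\to e_i$ and $n_{ij}/T\to e_{ij}$.

*Unbounded observables.* The Bose and Fermi Gibbs states are bounded by an $N$-dependent constant times the Boltzmann state $\rho_B$. In $\rho_B$, each $n_i$ and $n_{ij}$ is geometric. Polynomials in $e^{-x}$ are dense in $L^p(e^{-x}dx)$ for $p=1,2$. Polynomials in $e^{-n/T}$ therefore approximate $n/T$ and $nf(n)/\sqrt T$ in $L^2(\rho_B)$, and $\sqrt Tf(n)$ in $L^1(\rho_B)$, arbitrarily well for large $T$.

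The $L^2$ statement shows that Eq. (13), divided by $T^2$, tends to $\mathrm{Var}F$ with $s=\frac12$ and $\beta=4\kappa(N-1)/(\pi\sqrt T)$.

For weak repulsion, include $gD/b$ in $W$ and apply Eq. (2) around the ideal gas. All operators involved commute with $K$. Duhamel's formula thus gives $\|e^{iA}-e^{iA'}\|_1\le\|A-A'\|_1$ for the norm $\|A\|_1=\mathrm{Tr}\,\rho_B|A|$. We may replace the generator by a bounded polynomial approximation and take $T\to\infty$ term by term in the exponential series. With $\gamma=\pi T^{3/2}\beta/(N-1)$, the spins then evolve under the random generator

$$\frac u2\Big\{\sum_ie_i\sigma_i+\sum_{i<j}e_{ij}^{-1/2}\,\frac{1+P_{ij}}2\Big[J+\frac{\beta}{N-1}\frac{\sigma_i+\sigma_j}2\Big]\Big\}.$$

For almost every $z$, all exchange coefficients are finite and positive. The top eigenspace of the term proportional to $J$ is then exactly the symmetric subspace. As $J\to\infty$, degenerate perturbation theory and dominated convergence give the rigid rotation $\phi=uF/N$ with $s=-\frac12$.

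## Appendix C: Strong repulsion and removal of resonances

Add the spin-independent potential $\lambda e^{-\pi x^2}$ to the trap. We claim that for all but countably many $\lambda$, the Hamiltonian $H_0$ is nonresonant for all but countably many $g$. The proof is a genericity argument of a standard type.

The one-particle levels $\epsilon_n(\lambda)$ are simple and analytic. Let $(l_n)$ be a nonzero, finitely supported integer sequence, and let $\phi_n$ denote the Hermite functions. At $\lambda=0$,

$$\frac{d}{d\lambda}\sum_nl_n\epsilon_n=\sum_nl_n\int\phi_n^2e^{-\pi x^2}dx.$$

This is $(1+\pi)^{-1/2}$ times a nonzero rational polynomial in $(1+\pi)^{-1}$. It cannot vanish, since $\pi$ is transcendental. Hence the levels are rationally independent outside a countable set of $\lambda$.

For such $\lambda$, each level at $g=0$ has a single occupation pattern. On it, $D$ acts as a constant plus $2\sum_{k<l}J_{kl}\,\vec S_k\cdot\vec S_l$. Here $\vec S_k$ is the total spin in mode $k$, and $J_{kl}>0$ is the overlap of the two mode densities. The maximum is attained only on the unique multiplet of spin $N/2$. A spin-$N/2$ branch and a lower-spin branch therefore differ at $g=0$ in value or in slope. All branches are analytic on the real $g$ axis [11], so each such pair meets only on a discrete set. This proves the claim.

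Now choose admissible $\lambda_j\to0$, and choose $g$ outside all the corresponding exceptional sets. Along a subsequence, the common eigenvectors of $H_0$ and $\Omega$ converge in energy norm to an eigenbasis of the harmonic problem. There Eq. (12) applies.

Next let $g\to\infty$. We use the strong-coupling expansion [15]: symmetric eigenstates converge along subsequences to Bose–Fermi images of free-fermion eigenstates $\Psi_n$, and $g^2\langle D\rangle_n\to\langle\Psi_n|\mathcal C|\Psi_n\rangle$. Thus

$$\Omega_n\to\langle\Psi_n|K+N/2+\kappa\overline{\mathcal C}|\Psi_n\rangle.$$

The thermal weights converge too, by domination with the $g=0$ Boltzmann factors. So $\Omega$ converges in distribution. By Jensen's inequality, the variance of the diagonal elements of an operator is at most the variance of the operator, which is Eq. (13). Equation (8) used only characteristic functions, so it passes to the limit. For cat states the same argument works with $\lambda=0$.

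## Appendix D: Fluctuations in the Fermi sea

We prove Eq. (16), starting in the grand canonical ensemble. Let $\hat\nu_n$ be the occupation of level $n$, with mean $\nu_n=(e^{(n-\mu)/T}+1)^{-1}$ and variance $w_n=\nu_n(1-\nu_n)\le e^{-|n-\mu|/T}$.

The matrix elements $V_{ij,kl}$ of $\overline{\mathcal C}$ between normalized two-fermion states vanish unless $i+j=k+l$. Off-diagonal elements therefore involve four distinct levels. With $V_{ij}=V_{ij,ij}$, we can write

$$\overline{\mathcal C}=\text{const}+\sum_nU_n(\hat\nu_n-\nu_n)+\mathcal C_2,\qquad U_n=\sum_mV_{nm}\nu_m.$$

The remainder $\mathcal C_2$ consists of $\sum_{i<j}V_{ij}(\hat\nu_i-\nu_i)(\hat\nu_j-\nu_j)$ and the off-diagonal part. It is uncorrelated with every $\hat\nu_n$.

*Two-body part.* For $i+j=k+l$ we have $\nu_k\nu_l(1-\nu_i)(1-\nu_j)=\sqrt{w_iw_jw_kw_l}$. By Eq. (B1), $\sum_{k<l}|V_{ij,kl}|^2\lesssim i+j$. Using $\sqrt{w_iw_jw_kw_l}\le(w_iw_j+w_kw_l)/2$,

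$$\langle\mathcal C_2^2\rangle=\sum_{i<j,\,k<l}|V_{ij,kl}|^2\sqrt{w_iw_jw_kw_l}\lesssim\sum_{i<j}(i+j)w_iw_j\lesssim\mu T^2.\tag{D1}$$

*One-body part.* We have $V_{nm}=2\int(\phi_n\phi_m'-\phi_n'\phi_m)^2dx$. Put $p=\frac{1-s}{1+s}$ and $p'=\frac{1-t}{1+t}$. Mehler's formula gives

$$\sum_{n,m}s^nt^m(\phi_n\phi_m'-\phi_n'\phi_m)^2=\frac{e^{-(p+p')x^2}\big[(p-p')^2x^2+\frac12(\frac1p+\frac1{p'}-p-p')\big]}{\pi\sqrt{(1-s^2)(1-t^2)}}.$$

Integrate over $x$ and divide by $1-t$. This gives $\sum_{m\le M}V_{nm}=\sqrt{2/\pi}\,(G_{nM}-G'_{nM})$, where

$$\sum G_{nM}s^nt^M=\frac{(1-st)^{1/2}}{(1-s)^{3/2}(1-t)^{5/2}},\qquad \sum G'_{nM}s^nt^M=\frac{(1-s)^{1/2}}{(1-t)^{1/2}(1-st)^{3/2}}.$$

Let $d_k$, $a_k$, $q_k$, $\ell_k$ be the Taylor coefficients of $(1-x)^\rho$ for $\rho=\frac12,-\frac12,-\frac32,-\frac52$, set to zero for $k<0$. Their moduli are comparable to $(k+1)^{-\rho-1}$. Moreover $d_k<0$ for $k\ge1$, $\sum_k|d_k|=2$, $a_k\le1$, and $\ell_k-\ell_{k-1}=q_k$ is nondecreasing. We need three estimates.

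(i) *Exchange term.* $|G'_{nM}|=|\sum_kq_kd_{n-k}a_{M-k}|\le2q_M\lesssim\sqrt{M+1}$.

(ii) *Slope.* Since $\sum_kd_ka_{n-k}=0$ for $n\ge1$,

$$G_{nM}-G_{n-1,M}=\sum_{k=1}^n|d_k|\,a_{n-k}(\ell_M-\ell_{M-k})\ge0.$$

For $n=\mu\le M$, each term with $k\le\mu/2$ is $\gtrsim k^{-1/2}$. The slope is then $\gtrsim\sqrt\mu$.

(iii) *Curvature.* For $n\ge2$, the second difference of $G_{nM}$ in $n$ is $\sum_{k=0}^nd_kd_{n-k}\ell_{M-k}$. Both $\sum_kd_kd_{n-k}$ and $\sum_kk\,d_kd_{n-k}$ vanish. We may therefore subtract from $\ell_{M-k}$ its affine interpolant between $k=0$ and $k=n$. What remains is at most $2q_M\min(k,n-k)$ in modulus. The second difference is thus, in modulus,

$$\lesssim q_M\,n^{-3/2}\sum_{1\le k\le n/2}k^{-1/2}\lesssim\frac{\sqrt{M+1}}{n}.$$

Summing (iii) twice shows that, for all $n\ge0$, $G_{nM}$ differs from the line through its values at $\mu-1$ and $\mu$ by $\lesssim\sqrt{M+1}\,(n-\mu)^2/\mu$.

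Now $U_n=\sum_M(\nu_M-\nu_{M+1})\sum_{m\le M}V_{nm}$. The weights $\nu_M-\nu_{M+1}$ are positive. Those with $M\ge\mu$ sum to $1/2$, and the weighted sum of $\sqrt{M+1}$ is $\lesssim\sqrt\mu$. Hence there are numbers $\alpha\gtrsim\sqrt\mu$ and $\alpha'$ such that

$$|U_n-\alpha n-\alpha'|\lesssim\sqrt\mu\,\big[1+(n-\mu)^2/\mu\big].\tag{D2}$$

*Conclusion.* Let $\hat N=\sum_n\hat\nu_n$. Equations (D1) and (D2) give

$$\mathrm{Var}\Big(K+\frac{\alpha'}\alpha\hat N-\frac{\overline{\mathcal C}}\alpha\Big)=\frac{\sum_nw_n(U_n-\alpha n-\alpha')^2+\langle\mathcal C_2^2\rangle}{\alpha^2}\lesssim T^2+\frac{T^5}{\mu^2}.$$

The right side is $2T^2$ for $T=\mu^{2/3}$. By the law of total variance, the same bound holds for the average over $N$ of the canonical variance of $K-\overline{\mathcal C}/\alpha$. The number $\hat N$ has mean $\mu+O(1)$ and variance $O(T)$. The inequalities of Markov and Chebyshev then supply an $N=\mu+O(\sqrt T)$ that satisfies Eq. (16) with $\kappa=-1/\alpha$.
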